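\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Pc}{\Psi^{\rm c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}_h}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Quantum flux and the monodromy trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{in}

The contribution of a closed orbit to a semi-classical trace is usually
given as an asymptotic series, computed under a non-degeneracy assumption.
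Sj\"ostrand and Zworski \cite{SZ} found a description which is valid to all
orders and needs no such assumption. It involves only the powers of one
operator, the {\em quantum monodromy}, which quantizes the Poincar\'e map.
The Gutzwiller formula follows from it by stationary phase, and it is the
starting point of the inverse results of \cite{ISZ}.

In this paper we give a short proof of their formula. We write the trace of
the $k$th power of the monodromy as the trace of the propagator against a
flux operator, and we differentiate that identity in the spectral parameter.

The model is $hD_x$ on the circle $\RR/2\pi\ZZ$. A solution of
$(hD_x-z)u=0$ is multiplied by $M(z)=e^{2\pi iz/h}$ after one turn, and for
$\hat f\in\CIc(\RR)$ Poisson's formula says that
\begin{equation}
\label{eq:poiss}
\tr f(D_x)=\frac1{2\pi i}\sum_{k\in\ZZ}\int_\RR f(z/h)\,M(z)^{k-1}M'(z)\,dz\,.
\end{equation}

Now let $P$ be a self-adjoint semi-classical pseudodifferential operator of
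non-negative order on a compact manifold $X$ of dimension $n$. Its principal
symbol $p$ is assumed to be independent of $h$ and elliptic for large $|\xi|$.
Let $\gamma\subset p^{-1}(0)$ be a closed orbit of $H_p$ with primitive period
$T>0$. The monodromy $M(z)$ of $P-z$ along $\gamma$ is recalled in
Sect.\ref{qm}. It is defined for small $z$, and acts microlocally near
$(0,0)\in T^*\RR^{n-1}$.

\begin{thm}
\label{t:1}
Let $N\geq1$, and assume that for some neighbourhood $\Omega$ of $\gamma$,
\begin{equation}
\label{eq:iso}
m\in\Omega\,,\ \ p(m)=0\,,\ \ \exp(tH_p)(m)=m\,,\ \ 0<|t|\leq NT
\ \ \Longrightarrow\ \ m\in\gamma\,.
\end{equation}
Let $\hat f\in\CIc((-NT,NT)\setminus\{0\})$ and $\chi\in\CIc(\RR)$. If $A$ and
$\rho$ are microlocal cut-offs to sufficiently small neighbourhoods of
$\gamma$ and of $(0,0)$, then
\[
\tr f(P/h)\chi(P)A=\frac1{2\pi i}\sum_{k=-N}^{N}\tr\int_\RR
f(z/h)\,M(z)^{k-1}M'(z)\,\rho\,\chi(z)\,dz+\OO(h^\infty)\,.
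\]
\end{thm}

Only small $z$ matter on the right, since $f(z/h)=\OO(h^\infty)$ elsewhere.
The cut-off $\rho$ gives a meaning to the trace of a microlocally defined
operator. In \cite{SZ} it is implicit in the statement and explicit in the
proof.

The main result of \cite{SZ} is more general: $P-z$ is replaced by a family
$P(z)$ which need not be linear in $z$. That is Theorem \ref{t:2} in
Sect.\ref{pf}, and it is the statement we prove. Our hypotheses are slightly
weaker than the original ones. The orbit need not persist for $z\neq0$, and
no margin is lost in the condition on $\supp\hat f$.

The proof in \cite{SZ} constructs quantum time operators and a normalization
in which $M(z)$ is unitary. It then inverts a Grushin problem around $\gamma$,
continues all the resulting Fourier integral operators to complex $z$, and
estimates a Neumann series for $(I-M(z))^{-1}$. The Grushin method is also the
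one used in \cite{SZ3}, \cite{Ch} and \cite{NSZ}. The closest work to ours is
the note \cite{SZ2}, which simplifies the presentation of \cite{SZ}. Following
\cite{ISZ}, it reduces $P(z)$ to $P-z$ by a factorization, and in that case it
expresses the monodromy through the propagator. We use the second of these
observations (Lemma \ref{l:mon}). We need neither the factorization nor any of
the constructions just listed. They are replaced by Proposition \ref{p:flux}
and Lemma \ref{l:cross}, for which we know no earlier reference.

The other ideas are old. The quantum flux is taken from \cite{SZ}, and goes
back to Helffer--Sj\"ostrand \cite{HS}. Traces of flux operators against
propagators are familiar in reaction rate theory \cite{MST}. The localization
of the trace of a propagator at closed orbits is that of \cite{DG} and
\cite{Me}. The use of a strip of width $h\log(1/h)$ comes from
\cite[Chapter 12]{DS} and \cite{SZ}. Earlier reductions of traces to a
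quantized Poincar\'e map are due to Marvizi--Melrose \cite{MM}, Bogomolny
\cite{Bo} and Popov \cite{Po}. No result of these papers is assumed: we rely
only on the textbook calculus recalled in Sect.\ref{sc}, and on the local
normal form \eqref{eq:nf} which enters the definition of $M(z)$.

\section{Outline of the proof}
\label{out}

We first run the argument on the circle. Put $P(z)=hD_x-z$, $T=2\pi$ and
$U(t)=e^{-itP(z)/h}$, so that $U(t)u(x)=e^{itz/h}u(x-t)$. With $\psi$ a
cut-off to small times, let
\[
\TT_k(B)=\tr\int\psi(t-kT)\,U(t)B\,dt\,.
\]
The trace of $U(t)$ is supported in $T\ZZ$, and $P'=\partial_zP=-1$. Fourier
inversion therefore gives
\begin{equation}
\label{eq:o1}
\tr f(D_x)=-\frac1{2\pi h}\sum_k\int f(z/h)\,\TT_k(P')\,dz\,.
\end{equation}

Let $\theta$ increase from $0$ to $1$ across a short arc. The {\em flux}
through that arc is $F=(i/h)[P,\theta]=\theta'(x)$, extended by zero. Near the
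diagonal the kernel of $\int\psi(t-kT)U(t)\,dt$ is $e^{iz(x-y)/h}M^k$, and
$\int\theta'=1$. Hence
\begin{equation}
\label{eq:o2}
\TT_k(F)=M^k\,.
\end{equation}
By Duhamel's formula,
\[
\partial_z\TT_k(F)=-\frac ih\,\TT_k(G(t)P')\,,\qquad
G(t)=\int_0^tU(-s)FU(s)\,ds\,.
\]
The operator $G(t)$ is multiplication by $\int_0^tF(x+s)\,ds$. It counts the
crossings of the arc, so $G(kT)=k$. Comparing with \eqref{eq:o2} we find, for
$k\neq0$,
\begin{equation}
\label{eq:o3}
M^{k-1}M'=-\frac ih\,\TT_k(P')\,.
\end{equation}
Inserted in \eqref{eq:o1}, this gives the terms with $k\neq0$ in
\eqref{eq:poiss}.

The general proof has the same three steps. The analogues of \eqref{eq:o2},
\eqref{eq:o3} and \eqref{eq:o1} are Propositions \ref{p:flux}, \ref{p:key} and
\ref{p:real}. There is one new feature. A trajectory which starts inside the
arc makes an incomplete first and last crossing, so $G(t)$ is not exactly $k$.
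Under the trace this defect cancels the derivative of $F$ with respect to $z$.

\section{Semi-classical operators and their traces}
\label{sc}

We write $\Psi^d$ for the semi-classical pseudodifferential operators of order
$d$ in $\xi$ and order $0$ in $h$. Those with compact wave front set form
$\Pc$, and have trace norm $\OO(h^{-n})$. A family of operators is
{\em smooth} if the derivatives of its symbol in the parameters satisfy the
same estimates as the symbol. The wave front set of a family includes the
parameters, and for families in $\Pc$ it lies over a fixed compact subset of
phase space. A {\em cut-off} to a compact set is an element of $\Pc$,
independent of $z$, which equals $I$ microlocally near that set.

Except in Sect.\ref{pf}, the parameter $z$ is real. It is always restricted to
a neighbourhood of $0$, which we shrink finitely many times. A prime denotes
$\partial_z$, and $\equiv$ denotes equality modulo $\OO(h^\infty)$. All
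$z$-derivatives of our families are bounded by powers of $1/h$, so by
interpolation such equalities may be differentiated. Identities said to hold
{\em near} a set are meant microlocally, modulo $\OO(h^\infty)$.

We use the following facts, see \cite{DS} and
\cite[Chapters 4, 11, 12, 14]{Zw}.
\begin{itemize}
\item If $Q$ is elliptic on $\WF(B)$, then $B\equiv QB_1$ with $B_1$
pseudodifferential and $\WF(B_1)\subset\WF(B)$.
\item (G{\aa}rding) If $Q\in\Psi^0$ is self-adjoint and
$\sigma(Q)\leq-2c<0$, then $Q\leq-c$ for small $h$.
\item (Egorov) Let $J(z)$ be a smooth family of elliptic $h$-Fourier integral
operators quantizing canonical transformations $\kappa_z$. For a smooth family
$B\in\Pc$, the family $J^{-1}BJ$ is smooth and pseudodifferential, with
principal symbol $\sigma(B)\circ\kappa_z$ and wave front set
$\kappa_z^{-1}(\WF(B))$. The family $J^{-1}hD_zJ$ is also smooth and
pseudodifferential, as one sees by differentiating the oscillatory integral.
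\end{itemize}

Until Sect.\ref{pf}, $P=P(z)$ is a smooth self-adjoint family, with principal
symbol $p(z)$ independent of $h$, such that $P(z)+z\in\Pc$. The general case
will be reduced to this one. We put
\[
U(t)=e^{-itP(z)/h}\,,\qquad \varphi_t=\exp(tH_{p(z)})\,.
\]
Egorov's theorem applies to $U(t)$ and $\varphi_t$, with $(t,z)$ as
parameters. Duhamel's formula reads
\begin{equation}
\label{eq:duh}
hD_zU(t)=-\int_0^tU(t-s)P'U(s)\,ds=U(t)Q(t)\,,
\end{equation}
where $Q(t)=-\int_0^tU(-s)P'U(s)\,ds$ is pseudodifferential, with principal
symbol
\[
\tau(t,z,m)=-\int_0^t\partial_zp(z)(\varphi_s(m))\,ds\,.
\]

Let $f$ be a function whose Fourier transform is a distribution supported in
$[-b,b]$. By the Paley--Wiener theorem $f$ is entire, and for bounded
$z\in\CC$,
\begin{equation}
\label{eq:pw}
|f(z/h)|\leq Ch^{-C}e^{b|\Im z|/h}\,.
\end{equation}

All the negligible traces in this paper are covered by one lemma.

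\begin{lem}
\label{l:loc}
Let $B(t,z)\in\Pc$ be a smooth family which vanishes for large $|t|$, and put
\[
Z(B)=\{(t,m)\;:\;(t,0,m)\in\WF(B)\,,\ p(0)(m)=0\,,\ \exp(tH_{p(0)})(m)=m\}\,.
\]

{\rm(a)} If $Z(B)=\emptyset$, then $\int\tr(U(t)B)\,dt\equiv0$ for $z$ near $0$.

{\rm(b)} If $-\tau(t,0,m)\notin\supp\hat f$ for all $(t,m)\in Z(B)$, then for
$\chi\in\CIc(\RR)$ supported sufficiently close to $0$,
\[
\iint f(z/h)\chi(z)\tr(U(t)B)\,dt\,dz\equiv0\,.
\]
\end{lem}

\begin{proof}
By compactness and a partition of unity, we may assume that $\WF(B)$ is small
and that one of the following three conditions holds on it. The third is
needed only for (b).

(i) $\varphi_t(m)\neq m$. Take $B_1\in\Pc$ with small wave front set and
$BB_1\equiv B$. Then
$\tr(U(t)B)\equiv\tr\big(U(t)\cdot U(-t)B_1U(t)\cdot B\big)\equiv0$, since the
last two factors have disjoint wave front sets.

(ii) $p\neq0$. Write $B\equiv PB_1$. As $U(t)P=-hD_tU(t)$, integration by
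parts in $t$ replaces $B$ by $hD_tB_1$. This gains a factor $h$, and can be
repeated.

(iii) $s+\tau\neq0$ for all $s$ near $\supp\hat f$. Write
$\chi B\equiv(s+Q(t))B_1$. By \eqref{eq:duh},
\[
e^{isz/h}U(t)(s+Q(t))=hD_z\big(e^{isz/h}U(t)\big)\,,
\]
so integration by parts in $z$ replaces $\chi B$ by $-hD_zB_1$. Repeating
this, we get $\int e^{isz/h}\chi(z)\tr(U(t)B)\,dz\equiv0$. The same holds for
the derivatives in $s$, which only multiply $B$ by powers of $iz/h$. We can
therefore pair with $\hat f(s)$.
\end{proof}

\section{Quantum monodromy and quantum flux}
\label{qm}

Let $\gamma(s)=\exp(sH_{p(0)})(m_0)$ be a closed orbit in $p(0)^{-1}(0)$, with
primitive period $T>0$. We fix $N\geq1$ and a neighbourhood $\Omega$ of
$\gamma$.

Since $dp(0)\neq0$ at $m_0$, the normal form for operators of real principal
type \cite[Theorem 12.3]{Zw}, with $z$ as a parameter, gives a smooth family
$J(z)$ of elliptic Fourier integral operators from $\RR^n$ to $X$ such that
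\begin{equation}
\label{eq:nf}
P(z)J(z)=J(z)\,hD_{x_1}\quad\text{near }(m_0,(0,0))\,.
\end{equation}
At $z=0$ the underlying canonical transformation sends $(0,0)$ to $m_0$, and
hence the point $x=(s,0)$, $\xi=0$ to $\gamma(s)$. We choose
$0<\epsilon<T/20$ so that \eqref{eq:nf} holds along
$\gamma([-10\epsilon,10\epsilon])$, and put
\[
\alpha=\gamma([-3\epsilon,3\epsilon])\,.
\]

Write $x=(x_1,x')$, and let
\[
\pi^*v(x)=v(x')\,,\qquad \iota^*u(x')=u(0,x')\,,\qquad
\pi_*u(x')=\int u(x_1,x')\,dx_1\,.
\]
In the left quantization we have
\begin{equation}
\label{eq:sym}
\begin{split}
\iota^*\,a(x,hD)\,\pi^*&=a(0,x',0,hD_{x'})\,,\\
\pi_*\,a(x,hD)\,\pi^*&=\int a(x_1,x',0,hD_{x'})\,dx_1\,.
\end{split}
\end{equation}
The operator $K=J\pi^*$ identifies distributions on $\RR^{n-1}$, microlocally
near $(0,0)$, with microlocal solutions of $Pu=0$ near $m_0$. Let $I_\pm u$ be
the continuations of such a solution along $\gamma$ in the forward and
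backward directions.

\medskip\noindent
{\bf Definition} (\cite{SZ}). {\em The quantum monodromy operator $M=M(z)$ is
defined, microlocally near $(0,0)\in T^*\RR^{n-1}$, by}
\begin{equation}
\label{eq:mon}
I_+K=I_-KM\quad\text{\em near }\gamma(T/2)=\gamma(-T/2)\,.
\end{equation}

\medskip
In \cite{SZ} a particular family $J(z)$ is selected, for which $M(z)$ is
unitary. We allow any smooth family satisfying \eqref{eq:nf}, including that
one.

\begin{lem}
\label{l:mon}
The operator $M$ is microlocally invertible, and for $k\in\ZZ$,
\begin{equation}
\label{eq:UK}
U(kT)K=KM^k\quad\text{near }\alpha\times\{(0,0)\}\,.
\end{equation}
Conjugation by $M^{\pm1}$ preserves smooth families of pseudodifferential
operators near $(0,0)$, and moves wave front sets by the Poincar\'e map or its
inverse. The family $S=M^{-1}hD_zM$ is smooth and pseudodifferential.
\end{lem}

\begin{proof}
Suppose that $Pu=0$ near the arc from $\gamma(r)$ to $\gamma(r+t)$. By
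Egorov's theorem, $hD_sU(s)u=-U(s)Pu$ vanishes near $\gamma(r+t)$ for $s$
between $0$ and $t$. Hence $u=U(t)u$ near $\gamma(r+t)$. Conversely, $U(t)$
commutes with $P$, so it carries solutions near $\gamma(r)$ to solutions near
$\gamma(r+t)$. Thus continuation along $\gamma$ exists, is unique, and is
given by $U(t)$.

In particular, \eqref{eq:mon} says that $U(T/2)K=U(-T/2)KM$ near
$\gamma(T/2)$, that is, $U(T)K=KM$ near $m_0$. In the same way $U(-T)$ gives
the inverse of $M$. Iteration gives \eqref{eq:UK} near $m_0$, and uniqueness
of continuation extends it along $\alpha$.

Put $\widetilde U=J^{-1}U(T)J$. This is a smooth family of elliptic Fourier
integral operators, and $\widetilde U\pi^*=\pi^*M$. Since $\iota^*\pi^*=I$, for
a pseudodifferential operator $R$ on $\RR^{n-1}$ we get
\[
M^{-1}RM=\iota^*\,\widetilde U^{-1}(I\otimes R)\widetilde U\,\pi^*\,,\qquad
S=\iota^*\,(\widetilde U^{-1}hD_z\widetilde U)\,\pi^*\,,
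\]
and similarly for $MRM^{-1}$. Egorov's theorem and \eqref{eq:sym} give the
remaining claims.
\end{proof}

Fix $\psi\in\CIc((-7\epsilon,7\epsilon))$ equal to $1$ near
$[-6\epsilon,6\epsilon]$. For a smooth family $B=B(t,z)\in\Pc$ we define
\[
\TT_k(B)=\int\psi(t-kT)\,\tr(U(t)B)\,dt\,.
\]
For $B$ independent of $t$ and microlocalized near $\alpha$ we also define
\[
B^\flat=\pi_*J^{-1}BJ\pi^*\,.
\]
By \eqref{eq:sym} this is a pseudodifferential operator on $\RR^{n-1}$.

\begin{prop}
\label{p:flux}
There is a neighbourhood $W\subset\Omega$ of $\alpha$ such that for smooth
families $B(z)\in\Pc$ with wave front set in $W$,
\begin{equation}
\label{eq:flux}
\TT_k(B)\equiv\tr(M^kB^\flat)\,,\qquad |k|\leq N\,.
\end{equation}
There is also a neighbourhood $V$ of $(0,0)$ such that every smooth family
$R(z)\in\Pc(\RR^{n-1})$ with wave front set in $V$ satisfies
$R\equiv B^\flat$ for such a $B$. If $R=0$ near $(0,0)$, we can take $B=0$
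near $\gamma$.
\end{prop}

\begin{proof}
By \eqref{eq:nf}, $U(t)=Je^{-t\partial_{x_1}}J^{-1}$ near $\alpha\times\alpha$
for $|t|\leq7\epsilon$. The kernel of $\int\psi(t)e^{-t\partial_{x_1}}dt$ is
$\psi(x_1-y_1)\delta(x'-y')$. Near $|x_1|,|y_1|\leq3\epsilon$ it agrees with
$\delta(x'-y')$, the kernel of $\pi^*\pi_*$. So
$\int\psi(t)U(t)\,dt=K\pi_*J^{-1}$ near $\alpha\times\alpha$. We apply
$U(kT)$, recalling that at $z=0$ the map $\varphi_{kT}$ fixes each point of
$\alpha$. By \eqref{eq:UK},
\[
\int\psi(t-kT)U(t)\,dt=KM^k\pi_*J^{-1}\quad\text{near }\alpha\times\alpha\,.
\]
If $W$ is small, we can write $B\equiv B_1BB_1$ with $B_1$ microlocalized so
close to $\alpha$ that this identity holds between two factors $B_1$.
Cyclicity of the trace then gives
\[
\TT_k(B)\equiv\tr(B_1KM^k\pi_*J^{-1}B_1B)\equiv\tr(M^k\pi_*J^{-1}BK)\,,
\]
which is \eqref{eq:flux}.

If $R$ has symbol $r(x',\xi')$, we let $J^{-1}BJ$ have symbol
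$g(x_1)g_1(\xi_1)r(x',\xi')$. Here $g$ and $g_1$ are supported close to $0$,
$\int g=1$ and $g_1(0)=1$. Then $B^\flat\equiv R$ by \eqref{eq:sym}.
\end{proof}

\section{Counting crossings along a closed trajectory}
\label{cr}

We now assume that $p(0)$ satisfies \eqref{eq:iso}, and we fix $k$ with
$0<|k|<N$. On the support of $\psi(t-kT)$ we have $0<|t|<NT$, and $kT$ is the
only multiple of $T$ there. So Lemma \ref{l:loc}(a) shows that, for $B$ with
wave front set in $\Omega$,
\begin{equation}
\label{eq:germ}
B=0\ \text{near $\gamma$ for $(t,z)$ near $(kT,0)$}
\quad\Longrightarrow\quad\TT_k(B)\equiv0\,.
\end{equation}
By Proposition \ref{p:flux} it follows that, for $R$ with wave front set in
$V$,
\begin{equation}
\label{eq:germ2}
R=0\ \text{near }(0,0)\quad\Longrightarrow\quad\tr(M^kR)\equiv0\,.
\end{equation}

Let $A$ and $\rho$ be cut-offs to $\gamma$ and to $(0,0)$, with
$\WF(A)\subset\Omega$ and $\WF(\rho)\subset V$. We will prove

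\begin{prop}
\label{p:key}
For $0<|k|<N$ and $z$ near $0$,
\[
\tr(M^{k-1}M'\rho)\equiv-\frac ih\,\TT_k(AP')\,.
\]
\end{prop}

Take $\Theta\in\Pc$, independent of $z$, with
\[
\Theta=0\ \text{near }\gamma([-3\epsilon,-\epsilon])\,,\qquad
\Theta=I\ \text{near }\gamma([\epsilon,3\epsilon])\,.
\]
Let $A_0$ be a cut-off to $\gamma([-\epsilon,\epsilon])$ whose wave front set
lies in a small neighbourhood of $\gamma([-2\epsilon,2\epsilon])$. We take
that neighbourhood so small that the wave front sets met below stay in
$\Omega$, $W$ or $V$, as required. This is possible because only times
$|t|\leq NT$ and at most $N$ iterates of the Poincar\'e map occur. The
{\em flux operator} is
\[
F=\frac ih\,[PA_0,\Theta]\in\Pc\,.
\]
From the choice of $\Theta$ and $A_0$ we see that
\begin{equation}
\label{eq:F}
F=\frac ih\,[P,\Theta]\ \text{near }\alpha\,,\qquad
F=0\ \text{near }\gamma([\epsilon,T-\epsilon])\,.
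\end{equation}
Proposition \ref{p:key} follows by comparing the next two lemmas, which
compute the same derivative in two ways.

\begin{lem}
\label{l:der}
$\partial_z\TT_k(F)\equiv k\tr(M^{k-1}M'\rho)$.
\end{lem}

\begin{proof}
Let $\theta$ be the full symbol of $J^{-1}\Theta J$. By \eqref{eq:nf} and
\eqref{eq:F}, the full symbol of $J^{-1}FJ$ is $\partial_{x_1}\theta$ near the
segment $|x_1|\leq3\epsilon$, $x'=0$, $\xi=0$. It is negligible for
$|x_1|\geq3\epsilon$. Since $\theta$ goes from $0$ to $1$ along the segment,
\eqref{eq:sym} gives $F^\flat=I$ near $(0,0)$.

We differentiate the identity $\TT_k(F)\equiv\tr(M^kF^\flat)$. The term with
$\partial_zF^\flat$ is negligible by \eqref{eq:germ2}. Since $hD_zM=MS$,
\[
hD_z(M^k)=\operatorname{sgn}(k)\sum_jM^{k-j}SM^j\,,
\]
where $0\leq j<k$ if $k>0$, and $k\leq j<0$ if $k<0$. For each of these $|k|$
terms,
\[
\tr(M^{k-j}SM^jF^\flat)\equiv\tr(M^kS\,M^jF^\flat M^{-j})\equiv\tr(M^kS\rho)\,.
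\]
The second step is \eqref{eq:germ2}, because $M^jF^\flat M^{-j}=I=\rho$ near
$(0,0)$. Finally, $M^kS=M^{k-1}hD_zM$.
\end{proof}

\begin{lem}
\label{l:cross}
$\partial_z\TT_k(F)\equiv-\dfrac{ik}h\,\TT_k(AP')$.
\end{lem}

\begin{proof}
By \eqref{eq:duh} and cyclicity of the trace,
\begin{equation}
\label{eq:dT}
\partial_z\TT_k(F)=\TT_k(F')-\frac ih\,\TT_k(G(t)P')\,,\qquad
G(t)=\int_0^tU(-s)FU(s)\,ds\,.
\end{equation}
By \eqref{eq:germ} we need to know $G(t)$ only near $\gamma$, and only for $t$
near $kT$.

For $s\in\RR$ we define an operator $\Theta_s$ near $\gamma(s)$, which counts
crossings: with $j\in\ZZ$,
\[
\Theta_s=\begin{cases}
j+\Theta\,, & |s-jT|<3\epsilon\,,\\
j+1\,, & jT+\epsilon<s<(j+1)T-\epsilon\,.
\end{cases}
\]
Where both lines apply they agree near $\gamma(s)$. By \eqref{eq:F}, each line
gives $(i/h)[P,\Theta_s]=F$ near $\gamma(s)$. Hence, by Egorov's theorem,
\[
U(-s)FU(s)=\partial_s\big(U(-s)\Theta_{r+s}U(s)\big)\quad\text{near }\gamma(r)\,,
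\]
where $\Theta_{r+s}$ is locally independent of $s$. We integrate in $s$ and
use $\Theta_{r+kT}=\Theta_r+k$. For $t$ near $kT$ this gives
\[
G(t)=k+U(-t)\Theta_rU(t)-\Theta_r\quad\text{near }\gamma(r)\,.
\]
Thus $G(t)=k+U(-t)\Theta U(t)-\Theta$ near $\gamma([-\epsilon,\epsilon])$,
where $A_0=I$. Near any other point of $\gamma$ we have $G(t)=k$, and either
$U(-t)\Theta U(t)=\Theta$ or $A_0=0$. So, near all of $\gamma$,
\[
G(t)P'=kAP'+\big(U(-t)\Theta U(t)-\Theta\big)P'A_0\,.
\]
By cyclicity, the last term contributes
\[
\tr\big(\Theta U(t)P'A_0-U(t)\Theta P'A_0\big)=\tr\big(U(t)[P'A_0,\Theta]\big)
=\frac hi\tr(U(t)F')\,.
\]
Therefore \eqref{eq:germ} gives
$\TT_k(G(t)P')\equiv k\TT_k(AP')+(h/i)\TT_k(F')$, and the terms with $F'$
cancel in \eqref{eq:dT}.
\end{proof}

\section{Proof of the trace formula}
\label{pf}

We now drop the assumption that $P(z)+z\in\Pc$. The monodromy depends only on
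$P(z)$ microlocally near $\gamma$, so its definition is unchanged. For complex
$z$, $P(z)$ denotes an almost analytic extension: a smooth family with
$\bar\partial_zP=\OO(|\Im z|^\infty)$ in the symbol topology. Lebesgue measure
on $\CC$ is denoted by ${\mathcal L}(dz)$.

\begin{thm}
\label{t:2}
Let $P(z)\in\Psi^d$, for $z$ near $0$ in $\RR$, be a smooth self-adjoint
family with principal symbols $p(z)$ independent of $h$. Put
$\Sigma_z=p(z)^{-1}(0)$, and assume that for some $C>0$,
\begin{equation}
\label{eq:ell}
\partial_zp(z)\leq-1/C\ \text{ near }\Sigma_z\,,\qquad
|p(z)|\geq|\xi|^d/C\ \text{ for }|\xi|\geq C\,.
\end{equation}
Let $\gamma\subset\Sigma_0$ be a closed orbit of $H_{p(0)}$, with primitive
period $T>0$, for which \eqref{eq:iso} holds with $p=p(0)$. Let
$f\in\CI(\RR)$ be tempered, with
\[
\supp\hat f\subset[-b,b]\setminus\{0\}\,,\qquad b<NC_p\,,\qquad
C_p=-\int_0^T\partial_zp(0)(\gamma(s))\,ds\,.
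\]
Let $A$ and $\rho$ be cut-offs to $\gamma$ and to $(0,0)$, with wave front
sets in sufficiently small neighbourhoods of these sets. Then there is
$\delta>0$ with the following property. If $\chi\in\CIc((-\delta,\delta))$ and
$\tilde\chi$ is an almost analytic extension of $\chi$ supported near
$\supp\chi$, then
\begin{multline}
\label{eq:main}
\frac1\pi\tr\int_{\CC\setminus\RR}f(z/h)\,\bar\partial_z
\big[\tilde\chi(z)\,\partial_zP(z)\,P(z)^{-1}\big]A\,{\mathcal L}(dz)\\
=-\frac1{2\pi i}\sum_{k=-N}^{N}\tr\int_\RR f(z/h)\,M(z)^{k-1}M'(z)\,\rho\,
\chi(z)\,dz+\OO(h^\infty)\,.
\end{multline}

Suppose in addition that $\gamma$ belongs to a smooth family of closed orbits
$\gamma(z)\subset\Sigma_z$, each satisfying \eqref{eq:iso} for $p(z)$ and its
own period $T(z)$. Then $\delta$ depends on $f$ only through $b$. It is also
independent of $A$ and $\rho$, provided that for $z\in\supp\chi$ these are
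cut-offs to $\gamma(z)$ and to the corresponding point of $T^*\RR^{n-1}$.
\end{thm}

The second paragraph is the setting of \cite[Theorem 2]{SZ}, where the index
of summation is our $k-1$.

We begin with two modifications of $P(z)$. Let $\Lambda\in\Psi^{-d/2}$ be
self-adjoint, elliptic, and equal to $I$ near $\Sigma_0$. Replacing $P(z)$ by
$\Lambda P(z)\Lambda$ and $A$ by $\Lambda A\Lambda^{-1}$ preserves the
hypotheses and both sides of \eqref{eq:main}. So we may assume that $d=0$.

Next, let $\Phi$ be a self-adjoint cut-off to $\Sigma_0$, with
$0\leq\sigma(\Phi)\leq1$ and $\partial_zp(0)<0$ on $\WF(\Phi)$. Put
\[
P_1(z)=\Phi\,(P(z)+z)\,\Phi-z\,.
\]
This family equals $P(z)$ near $\Sigma_0$, so it has the same monodromy.
Sections \ref{sc}--\ref{cr} apply to it, and from now on $U(t)$, $\tau$ and
$\TT_k$ refer to $P_1$. The principal symbol of $P_1'$ is
$\sigma(\Phi)^2\partial_zp-(1-\sigma(\Phi)^2)$, which is bounded above by a
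negative constant on all of $T^*X$. Write $z=x+iy$, with $z$ small. Then
$\Im P_1(z)=yP_1'(x)+\OO(y^2)$, and G{\aa}rding's inequality gives $c>0$ such
that
\begin{equation}
\label{eq:dis}
\|e^{-itP_1(z)/h}\|\leq e^{-cty/h}\quad\text{for }ty\geq0\,.
\end{equation}

On $\gamma$ we have $\tau(\pm NT,0,m)=\pm NC_p$. We can therefore shrink
$\Omega$ so that $\Phi=\Lambda=I$ near $\overline\Omega$ and
\begin{equation}
\label{eq:Om}
|\tau(\pm NT,0,m)|>b\quad\text{for }m\in\overline\Omega\cap\Sigma_0\,.
\end{equation}
The smallness required in the theorem is $\WF(A)\subset\Omega$ and
$\WF(\rho)\subset V$, with $V$ given by Proposition \ref{p:flux}.

The left hand side of \eqref{eq:main} makes sense because of the following
estimate, which is also used in \cite{SZ}.

\begin{lem}
\label{l:res}
For small $h$ and small $z=x+iy$ with $y\neq0$, the operator $P(z)$ is
invertible and $\|P(z)^{-1}\|\leq C/|y|$.
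\end{lem}

\begin{proof}
By \eqref{eq:ell}, $\partial_zp-\lambda p^2\leq-2c_0<0$ on $T^*X$ if $\lambda$
is large. Hence
$\langle P'(x)u,u\rangle\leq-c_0\|u\|^2+\lambda\|P(x)u\|^2$. Since
$P(z)=P(x)+iyP'(x)+\OO(y^2)$, taking the imaginary part of
$\langle P(z)u,u\rangle$ gives
\[
c_0\|u\|^2\leq|y|^{-1}\|P(z)u\|\,\|u\|+2\lambda\|P(z)u\|^2+\OO(|y|)\|u\|^2\,.
\]
So $\|u\|\leq C|y|^{-1}\|P(z)u\|$. The same argument applies to $P(z)^*$.
\end{proof}

Choose $T_1>NT$ with $cT_1\geq b+1$, and $\psi_1\in\CIc(\RR;[0,1])$ equal to
$1$ on $[-T_1,T_1]$.

\begin{prop}
\label{p:real}
Modulo $\OO(h^\infty)$, the left hand side of \eqref{eq:main} is equal to
\begin{equation}
\label{eq:real}
\frac1{2\pi h}\int_\RR\int_\RR f(z/h)\chi(z)\psi_1(t)\,\tr(U(t)AP_1')\,dt\,dz\,.
\end{equation}
\end{prop}

\begin{proof}
Fix $L>0$ and let $Y=Lh\log(1/h)$. In the strip $|y|\leq Y$, the function
$f(z/h)$ is bounded by a power of $1/h$, by \eqref{eq:pw}. Also, anything
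which is $\OO(|y|^\infty)$ is $\OO(h^\infty)$ there. By Lemma \ref{l:res} the
strip thus contributes $\OO(h^\infty)$ to the left hand side of
\eqref{eq:main}. Green's formula turns the rest into
\begin{equation}
\label{eq:lines}
\frac1{2\pi i}\Big(\int_{\RR+iY}-\int_{\RR-iY}\Big)
f(z/h)\,\tilde\chi(z)\,\tr\big(AP'(z)P(z)^{-1}\big)\,dz\,.
\end{equation}

On these two lines we may replace $P$ by $P_1$. Indeed, $P$ is elliptic on
$\WF(P_1-P)$, so $P_1-P\equiv PE$ with $E\in\Psi^0$ and
$\WF(E)\cap\WF(A)=\emptyset$. Both inverses are $\OO(1/Y)$, by Lemma
\ref{l:res} and \eqref{eq:dis}. Hence, in trace norm,
\[
AP'(P^{-1}-P_1^{-1})=AP'P^{-1}(P_1-P)P_1^{-1}\equiv AP'EP_1^{-1}\equiv0\,,
\]
and also $AP'\equiv AP_1'$.

By \eqref{eq:dis}, on the line $y=\pm Y$ we have
\begin{align*}
P_1(z)^{-1}&=\frac ih\int_0^{\pm\infty}e^{-itP_1(z)/h}\,dt\\
&=\frac ih\int_0^{\pm\infty}\psi_1(t)\,e^{-itP_1(z)/h}\,dt
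+\OO\big(Y^{-1}e^{-cT_1Y/h}\big)\,.
\end{align*}
By \eqref{eq:pw} and the choice of $T_1$, the error contributes
$\OO(h^{-C}e^{-Y/h})=\OO(h^{L-C})$ to \eqref{eq:lines}, with $C$ independent
of $L$.

In the main term $t$ is bounded. Duhamel's formula and \eqref{eq:dis} give
$\bar\partial_ze^{-itP_1(z)/h}=\OO(h^{-1}|y|^\infty)$ for $ty\geq0$. So Green's
formula moves each line back to the real axis, with an error $\OO(h^\infty)$.
The integrals over $t>0$ and $t<0$ then add up to \eqref{eq:real}. Since $L$
is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Suppose that $m\in\Omega\cap\Sigma_0$, $\exp(tH_{p(0)})(m)=m$ and
$-\tau(t,0,m)\in\supp\hat f$. Then $t\neq0$, because $0\notin\supp\hat f$. By
\eqref{eq:ell}, $\tau$ is increasing in $t$, so \eqref{eq:Om} gives $|t|<NT$.
Now \eqref{eq:iso} shows that $m\in\gamma$, and hence
\begin{equation}
\label{eq:times}
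t=kT\,,\qquad 0<|k|<N\,.
\end{equation}

The function $\psi_1(t)-\sum_{0<|k|<N}\psi(t-kT)$ vanishes near the times
\eqref{eq:times}. By Lemma \ref{l:loc}(b) its contribution to \eqref{eq:real}
is negligible. Using Proposition \ref{p:key}, we find that \eqref{eq:real} is
equal, modulo $\OO(h^\infty)$, to
\[
\frac1{2\pi h}\sum_{0<|k|<N}\int f(z/h)\chi\,\TT_k(AP_1')\,dz
\equiv-\frac1{2\pi i}\sum_{0<|k|<N}\int f(z/h)\chi\,\tr(M^{k-1}M'\rho)\,dz\,.
\]

It remains to see that the terms $k=0,\pm N$ in \eqref{eq:main} are
negligible. By Lemma \ref{l:mon} and Proposition \ref{p:flux},
\[
\tr(M^{k-1}M'\rho)\equiv\frac ih\tr(M^kS\rho)\equiv\frac ih\,\TT_k(B)
\]
for a smooth family $B\in\Pc$ with wave front set in $\Omega$. For these three
values of $k$, the support of $\psi(t-kT)$ contains none of the times
\eqref{eq:times}. So Lemma \ref{l:loc}(b) applies again, and \eqref{eq:main}
is proved.

Finally, suppose that $\gamma$ belongs to a family $\gamma(z)$. Propositions
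\ref{p:flux} and \ref{p:real} hold on an interval of $z$ which does not depend
on $A$ or $\rho$, and depends on $f$ only through $b$. We shrink that
interval, by continuity, so that for each $z_0$ in it:
\begin{itemize}
\item \eqref{eq:Om} holds with $(z_0,T(z_0))$ in place of $(0,T)$;
\item $\gamma(z_0)\subset\Omega$, and its arc corresponding to $\alpha$ lies in $W$;
\item $\psi(t-kT)=1$ near $t=kT(z_0)$ for $|k|\leq N$.
\end{itemize}
For $z_0\in\supp\chi$, Sect.\ref{cr} and the argument above then apply with
$z_0$ in place of $0$, $\gamma(z_0)$ in place of $\gamma$, and the
corresponding point of $V$ in place of $(0,0)$. They show that \eqref{eq:real}
equals the right hand side of \eqref{eq:main} whenever $\chi$ is replaced by a
function supported near $z_0$. Both expressions are linear in $\chi$, so a
partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
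Since $f$ is rapidly decreasing, the spectral theorem allows us to assume that
$\chi$ is supported near $0$. We apply Theorem \ref{t:2} to $P(z)=P-z$, for
which $C_p=T$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS},
\[
g(P)=\frac1\pi\int\bar\partial_z\tilde g(z)\,(P-z)^{-1}{\mathcal L}(dz)\,,
\]
with $\tilde g(z)=f(z/h)\tilde\chi(z)$, shows that the left hand side of
\eqref{eq:main} is $-\tr f(P/h)\chi(P)A$.
\end{proof}

\end{document}
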